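# When can Noether symmetries be preserved in quantization?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nucci quantized linearizable systems by constructing a Schrödinger equation whose Lie symmetries are the Noether point symmetries of the Lagrangian. We carry out this programme for every regular Hamiltonian that is a convex polynomial in the momenta. The degree, the number of degrees of freedom and the time dependence are arbitrary, and no linearization is needed. The equation is canonical and is defined on an open dense set, which is the whole domain for elliptic Hamiltonians. We also show that convexity cannot be dropped: there is a regular polynomial Hamiltonian whose Noether symmetries are admitted by no Schrödinger equation with the correct classical limit, on any open set.

## 1 Introduction

No quantization rule respects all canonical transformations [1]. Nucci [2, 3] proposed a weaker demand. One finds the Noether point symmetries of the Lagrangian and then looks for a Schrödinger equation that has them as Lie symmetries, and has no others beyond those due to linearity. In [3] she did this for linearizable systems, with Calogero's "goldfish" [4] as the example. Gubbiotti and Nucci later treated Liénard-type oscillators, including a nonlinearizable one, and a particle on a double cone [5–7].

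Lagrangians quadratic in the velocities are well understood. Paliathanasis and Tsamparlis [8] matched Lie and Noether symmetries for a potential on a Riemannian manifold. Magnetic and time-dependent systems have been treated through Bargmann and Newton–Cartan geometry [9–11]. These results all rest on the kinetic metric, which a nonquadratic Lagrangian does not supply.

The classical limit of a Schrödinger equation of finite order is polynomial in the momenta. Polynomial Hamiltonians are therefore the natural range of the scheme. For the convex ones we propose the following procedure, which does not require the symmetries to be known.

1. Sort the momenta by the rate at which the Hamiltonian grows along them.
2. Put the Hamiltonian into a normal form. This yields a splitting of the tangent bundle, a metric and a partial vector potential.
3. Order the operator by means of a connection adapted to the splitting.

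The terms in the two theorems below are defined in Section 2.

**Theorem 1.** *Let $H(t,x,p)$ be regular and convex in $p$. On an open dense subset $U_0$ of its domain, the procedure yields a formally self-adjoint Schrödinger equation for $H$ that depends on no choices. On each connected open subset of $U_0$, its Lie symmetries are exactly*
$$\Omega=\tau\partial_t+\eta\cdot\partial_x+\Big(\frac{i}{\hbar}f-\frac12\operatorname{div}\eta+c\Big)u\,\partial_u,\tag{1}$$
*where $\tau\partial_t+\eta\cdot\partial_x$ is a Noether symmetry with gauge function $f$, and $c$ is a constant. If $H$ is elliptic, then $U_0$ is the whole domain and the conclusion also holds for each fixed $\hbar>0$.*

**Theorem 2.** *There is a regular autonomous Hamiltonian with 46 degrees of freedom, polynomial in $x$ and $p$, such that on no nonempty open set does a Schrödinger equation for it admit all its Noether symmetries.*

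The quadratic case of Theorem 1 is essentially the earlier work just cited. Anomalies are known for integrals quadratic in the momenta [12] and for invariant star products [13], but we know of no earlier obstruction for the point symmetries of a regular Lagrangian. We do not claim that 46 is minimal, and we leave open what happens in Theorem 1 at points outside $U_0$.

Several tools are borrowed. Step 1 is an analogue at infinity of Schulz's decomposition of convex functions [14]. Step 2 follows the Chern–Moser pattern [15], and its metric is a variant of the Binet–Legendre metric [16]. Step 3 combines the Vrănceanu connection [17] with quantization by a connection [18]. The cubic behind Theorem 2 is modelled on Roberts' invariants [19].

In Section 2 we compare Lie and Noether symmetries. Sections 3 and 4 prove Theorems 1 and 2. In Section 5 we return to the goldfish.

## 2 Lie and Noether symmetries of polynomial Hamiltonians

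Let $H(t,x,p)$ be a real polynomial in $p$ of degree $k$, with coefficients smooth on an open subset of $\mathbb R\times\mathbb R^N$. We call $H$ *regular* if $\det H_{pp}(t,x,\cdot)\not\equiv0$ for each $(t,x)$. Where this determinant is nonzero, the Legendre transformation gives a first-order Lagrangian $L$. We call $H$ *elliptic* if $k\ge2$ and its part $H^{(k)}$ of degree $k$ is everywhere positive definite.

Put $D=\partial_t+H_p\cdot\partial_x$. A real vector field $\Gamma=\tau(t,x)\partial_t+\eta(t,x)\cdot\partial_x$ is a *Noether symmetry* of $L$, with gauge function $f(t,x)$, if
$$p\cdot D\eta-H\,D\tau-\tau H_t-\eta\cdot H_x=Df.\tag{2}$$
This is the usual condition written in the momenta. It holds for all $p$ once it holds on an open set.

A *Schrödinger equation for $H$* is an equation $\mathcal Su=0$ with
$$\mathcal S=i\hbar\partial_t-\hat H,\qquad \hat H=\sum_\alpha a_\alpha(t,x,\hbar)(-i\hbar\partial_x)^\alpha,\qquad \sum_\alpha a_\alpha(t,x,0)p^\alpha=H.$$
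The sum is finite but its order is unrestricted. The $a_\alpha$ are complex, smooth in $(t,x)$ and polynomial in $\hbar$.

As usual, we leave aside the addition of solutions and take generators linear in $u$. Thus $\Gamma-\varphi u\partial_u$ is a *Lie symmetry* if $Y=\Gamma+\varphi$ satisfies $[\mathcal S,Y]=\chi\mathcal S$ for some function $\chi$. Here $\Gamma$ is independent of $\hbar$, and $\varphi$ is a Laurent polynomial in $\hbar$ with smooth complex coefficients. When $\hbar$ is fixed, $\varphi$ is any smooth complex function. We work on connected open sets.

**Lemma 1.** *Let $H$ be regular.*

(a) *Every Noether symmetry has $\tau=\tau(t)$.*

(b) *If $\Gamma+\varphi$ is a Lie symmetry of a Schrödinger equation for $H$, then $\Gamma$ is a Noether symmetry and $\chi=\tau'$. Up to a constant, $\varphi+if/\hbar$ is polynomial in $\hbar$.*

(c) *If moreover $\Gamma=0$, then $\varphi$ is constant in $(t,x)$.*

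*Proof.* If $H_p\cdot\nabla\psi$ is independent of $p$, then $H_{pp}\nabla\psi=0$, so $\nabla\psi=0$. In particular, $D\psi=0$ only for constant $\psi$.

(a) Work on the dense open set where $\deg_pH$ is locally constant. Every term of (2) except $H\,(H_p\cdot\nabla\tau)$ has degree at most $\deg_pH$. Hence $H_p\cdot\nabla\tau$ is independent of $p$, and $\nabla\tau=0$.

(b), (c) The coefficient of $\partial_t$ in $[\mathcal S,Y]=\chi\mathcal S$ gives $\chi=\tau_t+\frac i\hbar[\hat H,\tau]$. So the last operator has order zero. Its classical limit is $H_p\cdot\nabla\tau$, whence $\nabla\tau=0$ and $\chi=\tau'$. The remaining terms give
$$i\hbar(\eta_t\cdot\partial_x+\varphi_t)+\tau\hat H_t+\tau'\hat H=[\hat H,\eta\cdot\partial_x+\varphi].$$
Write $\varphi=-i\psi/\hbar$. If $\psi$ has a pole at $\hbar=0$, its leading coefficient is annihilated by $D$. It is then constant and may be subtracted. Once no pole remains, the limit $\hbar\to0$ is (2) with $f=\psi|_{\hbar=0}$. The imaginary part of $f$ is annihilated by $D$, so it is constant. If $\Gamma=0$, the same argument applies to each coefficient of $\psi$ in turn. ∎

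An *equivalence* from $H$ to $\tilde H$ consists of a local diffeomorphism $\tilde t=T(t)$, $\tilde x=X(t,x)$ with $T'>0$, and a real function $G(t,x)$, such that
$$p=X_x^{\mathsf T}\tilde p-G_x,\qquad T'\tilde H=H+\tilde p\cdot X_t-G_t.\tag{3}$$
Given any $\Gamma$ with $\tau=\tau(t)$ and any real $f$, let $(T,X)$ be the flow of $\Gamma$ at time $\varepsilon$ and let $G$ be the integral of $f$ along it. Taking $\tilde H=H$ in (3) defines a family of Hamiltonians $H_\varepsilon$ equivalent to $H$. Differentiation shows that (2) is the condition $\frac{d}{d\varepsilon}H_\varepsilon|_{\varepsilon=0}=0$. By the group property, it is also equivalent to $H_\varepsilon=H$.

## 3 Quantization of convex Hamiltonians

By (3), an equivalence acts on the polynomial $h=H(t,x,\cdot)$ in three ways. It changes $p$ affinely, it adds an affine function, and it multiplies by a positive constant depending only on $t$. We look for data that survive all three operations.

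### 3.1 Growth of a convex polynomial

Let $h$ be a convex polynomial on $V=\mathbb R^N$ with $\det h''\not\equiv0$. For $j\ge1$ put
$$V_j=\{e\in V:\ h(se)=O(|s|^j)\text{ as }s\to\pm\infty\}.$$

**Lemma 2.** *The $V_j$ are subspaces, independent of the origin, with $V_1=0$ and $V_{2j+1}=V_{2j}$. Choose affine coordinates $p_i$ and even integers $m_i$ such that $V_j$ is spanned by the coordinate directions with $m_i\le j$. Give $p_i$ the weight $1/m_i$. Then:*

(a) *$h=h_0+\sum_{\gamma>0}h_\gamma$, where $h_\gamma$ is homogeneous of weight $1-\gamma$;*

(b) *$h_0(p)>0$ for $p\ne0$;*

(c) *$\partial_eh$ is affine for $e\in V_2$.*

*Proof.* Subtracting a tangent plane, assume $h\ge0=h(0)$. The inequality $2h(p+p')\le h(2p)+h(2p')$ shows that each $V_j$ is a subspace independent of the origin. Nonnegative polynomials in one variable have even degree, so $V_{2j+1}=V_{2j}$. If $e\in V_1$, then $h$ is constant on every line parallel to $e$. Hence $h''e=0$, and so $e=0$.

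Convexity gives $0\le h\le C(1+\sum_ip_i^{m_i})$. Therefore $h(\delta_Rp)=O(R)$ as $R\to\infty$, where $\delta_Rp=(R^{1/m_i}p_i)$. This proves (a).

The limit $h_0=\lim R^{-1}h\circ\delta_R$ is convex and nonnegative. Its zero set is convex and contains $0$. A polynomial vanishing on a segment vanishes on the whole line, so the zero set is a subspace. It is $\delta_R$-invariant, hence spanned by vectors involving a single value $j$ of the $m_i$. For such a vector $e\neq0$, the number $h_0(e)$ is the coefficient of $s^j$ in $h(se)$. It is nonzero because $e\notin V_{j-1}$. This proves (b).

For $e\in V_2$, part (a) gives $h(p+se)=h(p)+s\,\partial_eh(p)+cs^2$ with $c$ constant. This is convex in $p$ for every real $s$, so $\partial_eh$ is both convex and concave. ∎

We call such coordinates *adapted*, and we call the list $(m_i)$ the *type* of $h$.

### 3.2 The normal form

Consider the vector fields $\partial_{p_i}$, of degree $1/m_i$, and $p_l\partial_{p_i}$ with $m_l>m_i$, of degree $1/m_i-1/m_l$. They span a graded nilpotent Lie algebra $\mathfrak u=\bigoplus_{0<\gamma\le1/2}\mathfrak u_\gamma$. Elements of $\mathfrak u_\gamma$ lower weights by $\gamma$, and $\mathfrak u_{1/2}$ consists of the translations along $V_2$.

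Two adapted coordinate systems differ by an element of $\exp\mathfrak u$ and a *block map*, that is, a linear map mixing only coordinates with equal $m_i$. We call adapted coordinates *normal* if
$$\int_V h_\gamma\,(Zh_0)\,e^{-h_0}\,dp=0\qquad\text{for all }Z\in\mathfrak u_\gamma,\quad 0<\gamma<\tfrac12.\tag{4}$$

**Lemma 3.** *Normal coordinates exist and are unique up to block maps and translations along $V_2$. They remain normal when $h$ is multiplied by a positive constant or an affine function is added to it.*

*Proof.* The map $Z\mapsto Zh_0$ is injective on $\mathfrak u_\gamma$. Indeed, if $Zh_0=0$, then the orbits of $Z$ are polynomial curves in the compact level sets of $h_0$. They are therefore points.

For $Z\in\mathfrak u_\gamma$, composing $h$ with $\exp Z$ adds $Zh_0$ to $h_\gamma$ and fixes $h_{\gamma'}$ for $\gamma'<\gamma$. Exactly one $Z$ achieves (4) in degree $\gamma$. Proceeding through increasing $\gamma$ gives existence.

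Block maps preserve (4). Suppose that two normal systems differ by $\exp Z$, and that the lowest component $Z_\gamma\ne0$ of $Z$ has $\gamma<\frac12$. Then (4) makes $Z_\gamma h_0$ orthogonal to itself, which is impossible. This gives uniqueness.

Affine functions have weight at most $\frac12$, so they do not enter (4). By Lemma 2(c), translations along $V_2$ only add such functions to $h$. Finally, replacing $h$ by $ch$ and substituting $\delta_{1/c}$ multiplies each integral in (4) by a positive number. ∎

Normal coordinates determine three objects.

- A splitting $V=\bigoplus_jW_j$, where $W_j$ is spanned by the directions with $m_i=j$. We write $V^*=\bigoplus_jE_j$ for the dual splitting.
- An origin $A$, defined modulo $W_2=V_2$.
- A positive definite metric on each $E_j$, namely
$$g_j(\xi,\xi)=\int_V\langle p,\xi\rangle^2e^{-h_0}dp\Big/\int_Ve^{-h_0}dp .$$

Adding an affine function to $h$ changes none of them. Replacing $h$ by $ch$ only multiplies $g_j$ by $c^{-2/j}$. For example, $h=ap^4+bp^3+\cdots$ in one variable gives $A=-b/4a$ and $g_4$ proportional to $a^{-1/2}$.

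Now let $h=H(t,x,\cdot)$, and let $U_0$ be the set of points near which the type is constant. The restriction of $h$ to $V_j$ has degree at most $j$. By Lemma 2, its part of degree $j$ is a positive definite form on $V_j/V_{j-2}$. So $V_{j-2}$ is the kernel of the linear map sending $e\in V_j$ to the derivative of that form along $e$.

A smooth bundle map has locally constant rank on an open dense set. Descending induction on $j$ therefore shows that $U_0$ is open and dense, and that the $V_j$ are smooth subbundles over it. The proof of Lemma 3 solves only invertible linear systems, so $E_j$, $g_j$ and $A$ are smooth on $U_0$. If $H$ is elliptic, all $m_i$ equal $k$ and $U_0$ is the whole domain.

### 3.3 The Schrödinger equation

Fix $t$. Let $g$ be the orthogonal sum of the $g_j$, and put $\rho=\sqrt{\det g}$. For sections $\xi$ of $E_l$ and $\xi'$ of $E_j$, define $\nabla_\xi\xi'$ to be the $E_j$-component of

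- the bracket $[\xi,\xi']$, if $l\ne j$;
- the Levi-Civita derivative of $\xi'$ along $\xi$, if $l=j$.

This is a linear connection preserving every $E_j$. By the Koszul formula, it is unchanged when the $g_j$ are multiplied by separate positive constants. Under that operation $\rho$ changes by a constant factor.

Split the Taylor expansion of $H$ at $p=A$ as
$$H=Q+\sum_{n\ge3}R_n^{i_1\dots i_n}(p-A)_{i_1}\cdots(p-A)_{i_n},\qquad Q=\tfrac12a^{ij}p_ip_j+b^ip_i+c.$$
By Lemma 2(c), each $R_n$ is a symmetric tensor over $E'=\bigoplus_{j\ge4}E_j$, the annihilator of $W_2$. Neither $R_n$ nor $Q$ changes when $A$ moves along $W_2$. Let $\mathcal D=-i\hbar\nabla-A$, and define
$$\hat Qu=-\frac{\hbar^2}{2}\rho^{-1/2}\partial_i\big(\rho\,a^{ij}\partial_j(\rho^{-1/2}u)\big)-i\hbar\Big(b^i\partial_i+\tfrac12\partial_ib^i\Big)u+cu,$$
$$\hat Ru=\rho^{1/2}\sum_{n\ge3}R_n^{i_1\dots i_n}\,\mathcal D_{i_1}\cdots\mathcal D_{i_n}(\rho^{-1/2}u).$$
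Here $\mathcal D_{i_1}\cdots\mathcal D_{i_n}$ is the iterated covariant derivative of a scalar. Since $\nabla$ preserves $E'$, the operator $\hat R$ involves only $A|_{E'}$, so it is well defined. Our equation is
$$i\hbar u_t=\hat Hu,\qquad \hat H=\hat Q+\tfrac12(\hat R+\hat R^*),\tag{5}$$
where $^*$ is the formal adjoint with respect to $dx$. It is formally self-adjoint, and its classical limit is $H$.

**Lemma 4.** *For an equivalence (3), put $\mathcal U\tilde u=e^{-iG/\hbar}|\det X_x|^{1/2}\,\tilde u(T,X)$. Then the operators of (5) satisfy $\mathcal S\,\mathcal U=T'\,\mathcal U\tilde{\mathcal S}$.*

*Proof.* At fixed $t$, the formulas for $\hat Q$ and $\hat R$ are independent of coordinates when $u$ is treated as a half-density. They are gauge covariant: conjugation by $e^{iG/\hbar}$ has the same effect as shifting $p$, and with it the centre $A$, by $G_x$.

Multiplying $H$ by a positive constant leaves $\nabla$ and $A$ unchanged and multiplies $\rho$ by a constant. It therefore multiplies $\hat H$ by the same constant as $H$. Adding an affine function changes only $b$ and $c$. With $\beta=X_t$ regarded as a vector field in $\tilde x$, the second equation of (3) now gives
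$$\mathcal U^{-1}\hat H\,\mathcal U=T'\hat{\tilde H}+i\hbar\big(\beta\cdot\partial_{\tilde x}+\tfrac12\operatorname{div}\beta\big)+G_t .$$
Since $\partial_t\log|\det X_x|=\operatorname{div}\beta$, we also have
$$\mathcal U^{-1}\,i\hbar\partial_t\,\mathcal U=T'i\hbar\partial_{\tilde t}+i\hbar\big(\beta\cdot\partial_{\tilde x}+\tfrac12\operatorname{div}\beta\big)+G_t .$$
Subtracting proves the claim. ∎

*Proof of Theorem 1.* Take $\Gamma$ with $\tau=\tau(t)$ and a real function $f$. Put $Y_0=\Gamma+\frac12\operatorname{div}\eta-if/\hbar$. Apply Lemma 4 to the family $H_\varepsilon$ of Section 2 and differentiate at $\varepsilon=0$. The result is
$$K:=[\mathcal S,Y_0]-\tau'\mathcal S=\frac{d}{d\varepsilon}\hat H_\varepsilon\Big|_{\varepsilon=0}.\tag{6}$$
Every Noether symmetry has $\tau=\tau(t)$ by Lemma 1(a), and it satisfies $H_\varepsilon=H$. Hence $K=0$, and (1) is a Lie symmetry. Conversely, by Lemma 1(b) every Lie symmetry projects to a Noether symmetry. By Lemma 1(c) it differs from the corresponding $Y_0$ by a constant.

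Now let $H$ be elliptic, fix $\hbar>0$, and let $Y$ be a Lie symmetry. As before, $[\hat H,\tau]$ has order zero. Ellipticity forces $\nabla\tau=0$, so $\chi=\tau'$. Write $Y=Y_0+\psi$ with $f$ and $\psi$ real. Then $K+[\mathcal S,\psi]=0$.

The operator $K$ is formally self-adjoint by (6), while $[\mathcal S,\psi]$ is skew-adjoint. So both vanish, and ellipticity makes $\psi$ constant.

It remains to deduce from $K=0$ that $\dot H=\frac d{d\varepsilon}H_\varepsilon|_{\varepsilon=0}$ vanishes. The terms of order $k$ in (6) give $\dot H^{(k)}=0$. Hence $g$, which depends only on $H^{(k)}$, is stationary.

If $k\ge4$, the terms of order $k-1$ in $\hat H$ consist of $H^{(k-1)}$ and terms determined by $H^{(k)}$. Hence $\dot H^{(k-1)}=0$. The centre $A$ depends only on these two parts, so it is stationary too. If $k=2$, then $A$ does not occur.

With $g$ and $A$ frozen, the map $H\mapsto\hat H$ is linear and preserves principal symbols, so it is injective. Thus $\dot H=0$, which is (2). ∎

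## 4 A Hamiltonian whose symmetries cannot be preserved

We first find a cubic symbol that Poisson commutes with a function $F$ but has no quantization commuting with $F$. We then encode $F$ by point symmetries, and finally we make the Hamiltonian regular.

### 4.1 A cubic symbol

Let $q=(y,z_1,\dots,z_4)$ have momenta $(\pi,\pi_1,\dots,\pi_4)$, and let $a,b,r,s$ be parameters. Put
$$F=r^2s^2\big(a^2y+\tfrac12aby^2+\tfrac13b^2y^3\big)+a^3z_1+b^3z_2+r^3z_3+s^3z_4 .$$
Introduce the abbreviations
$$\sigma=a-by,\qquad v=a^2+aby+b^2y^2,\qquad \theta=\pi_1-y^3\pi_2,$$
$$\alpha=s^3\pi_3+r^3\pi_4,\qquad \beta=\alpha^2-r^3s^3\pi_3\pi_4,$$
and define
$$\Sigma=\sigma\pi^3-3r^2s^2\theta\pi^2+3rsv\pi\,(\theta\alpha-\sigma v\pi_3\pi_4)-v^2\theta\beta+\sigma v^3\pi_3\pi_4\alpha .\tag{7}$$

**Lemma 5.** (a) $\{F,\Sigma\}=0$.

(b) *Let $X_i$ be commuting vector fields with $X_iq^j=\delta_i^j$, possibly involving further variables. Write $\Sigma^{ijk}$ for the symmetric coefficients of $\Sigma$. No operator*
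$$P=\Sigma^{ijk}X_iX_jX_k+B^{ij}X_iX_j+C^iX_i+C$$
*commutes with $F$, provided the coefficients of $P$ and of the $X_i$ are smooth in the variables and polynomial in $a,b,r,s$.*

*Proof.* (a) The derivation $\delta=\{F,\cdot\}$ satisfies
$$\delta\pi=r^2s^2v,\quad\delta\theta=a^3-b^3y^3=\sigma v,\quad\delta\alpha=2r^3s^3,\quad\delta(\pi_3\pi_4)=\alpha,\quad\delta\beta=3r^3s^3\alpha .$$
It sends the five terms of (7) to
$$3r^2s^2\sigma v\pi^2,\qquad -3r^2s^2\sigma v\pi^2-6r^4s^4v\theta\pi,\qquad 6r^4s^4v\theta\pi+3r^3s^3v^2(\theta\alpha-\sigma v\pi_3\pi_4),$$
$$-\sigma v^3\beta-3r^3s^3v^2\theta\alpha,\qquad \sigma v^3(\beta+3r^3s^3\pi_3\pi_4).$$
Their sum is zero.

(b) Take $B$ symmetric and write $F_i=X_iF$, and so on. If $[P,F]=0$, the terms of orders one and zero give
$$3\Sigma^{ijk}F_{jk}+2B^{ij}F_j=0,\qquad \Sigma^{ijk}F_{ijk}+B^{ij}F_{ij}+C^iF_i=0.\tag{8}$$
Let $I$ be the ideal generated by the $F_i$, so $I=(r^2s^2v,a^3,b^3,r^3,s^3)$. The only nonzero derivatives of $F$ of orders two and three are
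$$F_{yy}=r^2s^2(ab+2b^2y),\qquad F_{yyy}=2r^2s^2b^2 .$$
Also $\Sigma^{yyy}=\sigma$ and $X_i\Sigma^{iyy}=-b$. Apply $X_i$ to the first equation of (8) and sum over $i$. Modulo $I$, the two equations become
$$-3bF_{yy}+3\sigma F_{yyy}+2B^{yy}F_{yy}\equiv0,\qquad \sigma F_{yyy}+B^{yy}F_{yy}\equiv0 .$$
Eliminating $B^{yy}$ gives
$$-3bF_{yy}+\sigma F_{yyy}=-r^2s^2(ab^2+8b^3y)\in I .$$
Hence $r^2s^2ab^2\in I$. Evaluate at a point, take the coefficient of $r^2s^2$, and keep the terms cubic in $a,b$. We obtain $ab^2\equiv(c_1a+c_2b)v$ modulo $a^3$ and $b^3$, with $c_1,c_2\in\mathbb C$. The coefficient of $a^2b$ gives $c_1y+c_2=0$. That of $ab^2$ gives $y(c_1y+c_2)=1$, a contradiction. ∎

### 4.2 The Hamiltonian

Take the 18 coordinates $q,\zeta_1,\dots,\zeta_{12},\omega$. Add 28 cyclic coordinates $x_i$, whose momenta are named
$$a,\ b,\ r,\ s,\ \lambda,\qquad \mu_0,\dots,\mu_{12},\qquad \nu_1,\dots,\nu_{10}.$$
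To make $F$ linear in these momenta we use a Horner scheme:
$$\begin{aligned}
&L_1=ay+\tfrac12by^2, &&L_2=\tfrac13by^3, &&L_3=a\zeta_1+b\zeta_2, &&L_4=s\zeta_3,\\
&L_5=s\zeta_4+rz_3, &&L_6=r\zeta_5, &&L_7=az_1, &&L_8=a\zeta_7,\\
&L_9=bz_2, &&L_{10}=b\zeta_9, &&L_{11}=sz_4, &&L_{12}=s\zeta_{11},
\end{aligned}$$
$$L_0=r\zeta_6+a\zeta_8+b\zeta_{10}+s\zeta_{12}.$$
The triangular system $\zeta_j=L_j$, $1\le j\le12$, has a polynomial solution $\zeta_j^*(q;a,b,r,s)$. On this solution $L_0=F$. Define
$$\Phi_0=L_0+\omega\mu_0,\qquad \Phi_j=L_j-\lambda\zeta_j+\omega\mu_j\quad(1\le j\le12),$$
and
$$X_i=\partial_{q^i}+\sum_j\frac{\partial\zeta_j^*}{\partial q^i}\,\partial_{\zeta_j}.$$
The $X_i$ commute. At $\lambda=1$ they annihilate $\Phi_1,\dots,\Phi_{12}$, and $X_i\Phi_0=\partial F/\partial q^i$.

Substitute the symbols of the $X_i$ for $\pi,\pi_1,\dots,\pi_4$ in (7). The coefficients of $X_y$ have degree at most 5 in $a,b,r,s$, and those of the other $X_i$ have degree at most 2. So the result has degree at most 16 in $a,b,r,s$. Homogenize it to degree 16 with $\lambda$, and call it $\tilde\Sigma$. By Lemma 5(a), $\tilde\Sigma$ Poisson commutes with all the $\Phi_j$.

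Consider the $13\times18$ Jacobian matrix of the $\Phi_j$ with respect to $(q,\zeta,\omega)$. Its minor in the columns $z_1,\zeta_1,\dots,\zeta_{12}$ is $\Delta=\pm a^3\lambda^{10}$. Cramer's rule gives five kernel vectors, one for each remaining column $y,z_2,z_3,z_4,\omega$. Each has the entry $\Delta$ in its own column and zero in the other four of these columns.

Pairing these vectors with the momenta of $(q,\zeta,\omega)$ gives functions $\ell_1,\dots,\ell_5$. They Poisson commute with all the $\Phi_j$ and are homogeneous of degree 13 in $a,b,r,s,\lambda,\mu$. Only $\ell_5$ contains $p_\omega$. Our Hamiltonian is
$$H=\tilde\Sigma+\nu_1a+\nu_2b+\nu_3r+\nu_4s+\nu_5\lambda+\sum_{j=1}^5\nu_{5+j}\ell_j .\tag{9}$$
It has degree 19 in the momenta, and its part of degree 19 is $\tilde\Sigma$.

**Lemma 6.** *The Hamiltonian (9) is regular.*

*Proof.* At any point of configuration space, take momenta with $\nu_{10}\Delta\ne0$. Since $H$ is affine in $\nu$, its Hessian has the form
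$$\begin{pmatrix}M&J^{\mathsf T}\\J&0\end{pmatrix},$$
where $J$ is the Jacobian of $(a,b,r,s,\lambda,\ell_1,\dots,\ell_5)$ in the other 36 momenta. As $J$ has rank 10, it suffices to show that $M$ is nondegenerate on $\ker J$.

Let $\Pi$ be the space of momenta of $(q,\zeta,\omega)$. The kernel of $J$ has a basis of 26 vectors. Thirteen are the gradients $e_j\in\Pi$ of the $\Phi_j$, and the other thirteen have the form $e_j'\in\partial_{\mu_j}+\Pi$.

The identity $\{\Phi_j,H\}=0$ says that $\partial_{e_j}H=0$. Differentiating it along $\Pi$ and along $\mu_l$ gives
$$M(e_j,\Pi)=0,\qquad M(e_j,e'_l)=-\delta_{jl}H_{p_\omega}=-\delta_{jl}\,\nu_{10}\Delta .$$
So the determinant of $M$ on $\ker J$ is $\pm(\nu_{10}\Delta)^{26}\neq0$. ∎

### 4.3 The obstruction

Each $\Phi_j$ is a first integral linear in the momenta. It therefore defines a Noether symmetry $\Gamma_j$, which has only $\partial_{x_i}$-components, with coefficients depending on $(q,\zeta,\omega)$. The fields $\partial_t$ and $\partial_{x_i}$ are Noether symmetries as well.

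Give the weight 1 to $a,b,r,s,\lambda,\mu$, the weight 15 to $\nu_1,\dots,\nu_5$, and the weight 3 to $\nu_6,\dots,\nu_{10}$. Then $H$ has weight 16. If $w_i$ is the weight of the momentum of $x_i$, it follows that
$$\Lambda=16\,t\partial_t+\sum_iw_ix_i\partial_{x_i}$$
is a Noether symmetry. All these symmetries have gauge function zero. The fields $Z\in\{\partial_t,\partial_{x_i},\Gamma_j\}$ commute with one another, and $[\Lambda,Z]=-w_ZZ$ with $w_Z>0$.

*Proof of Theorem 2.* Suppose that on some coordinate box a Schrödinger equation for (9) admits Lie symmetries $Y_Z=Z+\varphi_Z$ and $Y_\Lambda=\Lambda+\varphi_\Lambda$. By Lemma 1(b), the $\varphi$'s may be taken polynomial in $\hbar$. We first remove the $\varphi_Z$.

By Lemma 1(c), the $Y$'s obey the commutation relations of their vector fields up to constants. Adding constants to the $Y_Z$, we arrange that $[Y_\Lambda,Y_Z]=-w_ZY_Z$. The Jacobi identity then shows that the constant $[Y_Z,Y_{Z'}]$ is annihilated by $w_Z+w_{Z'}$, so it is zero.

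In particular, $Y_{\partial_t}$ and the $Y_{\partial_{x_i}}$ commute. Conjugation by some $e^{\psi}$, with $\psi$ polynomial in $\hbar$, turns them into $\partial_t$ and $\partial_{x_i}$. It also takes our equation to another Schrödinger equation for $H$. The commutation relations now make $\varphi_{\Gamma_j}$ and $\varphi_\Lambda$ independent of $t$ and the $x_i$. Hence
$$-Y_{\Gamma_j}=[Y_\Lambda,Y_{\Gamma_j}]=-\Gamma_j ,$$
so $\varphi_{\Gamma_j}=0$. Thus $\hat H$ has coefficients independent of $t$ and the $x_i$, and it commutes with every $\Gamma_j$.

The coefficient of $\hbar^{19}$ in $\hat H$ has the same two properties. It has order 19, and its principal symbol is $\tilde\Sigma$ up to a constant factor. Treat the $\partial_{x_i}$ as indeterminates, named after their momenta. Then $\Gamma_j$ becomes multiplication by $\Phi_j$.

Set $\mu=\nu=0$, keep the component of degree 16 in $a,b,r,s,\lambda$, and then set $\lambda=1$. Since the $\Phi_j$ are homogeneous, the resulting operator $P$ still commutes with them. It has order three, its coefficients are polynomial in $a,b,r,s$, and after rescaling its principal part is $\Sigma^{ijk}X_iX_jX_k$.

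Write $P$ as a polynomial in the commuting fields $X_i,\partial_{\zeta_j},\partial_\omega$. The functions $\zeta_j-\zeta_j^*$ and $F$ are combinations of the $\Phi_j$ with coefficients in $\mathbb R[a,b,r,s]$, so $P$ commutes with them. Commutation with $\zeta_j-\zeta_j^*$ shows that $P$ contains no $\partial_{\zeta_j}$. The terms of $P$ free of $\partial_\omega$ then form an operator that commutes with $F$. This contradicts Lemma 5(b). ∎

## 5 Quantization of the "goldfish"

The elementary symmetric functions $y_1,\dots,y_N$ of the positions linearize the goldfish system [3, 4]. Differentiating the polynomial whose roots are the $x_n$ shows that, up to sign and order, the fields $\partial_{y_m}$ are
$$Z_m=\sum_{n=1}^N\frac{x_n^{\,m}}{\prod_{l\ne n}(x_n-x_l)}\,\partial_{x_n},\qquad m=0,\dots,N-1 .$$
Away from collisions, the Hamiltonian $H_0=\frac12\sum_m\langle p,Z_m\rangle^2$ is elliptic and its metric $g$ is flat.

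More generally, take $H=H_0+\kappa H_0^2+\mathcal V(t,x)$ with a constant $\kappa\ge0$ and an arbitrary smooth potential $\mathcal V$. For $\kappa>0$ the centre is $A=0$, and $g$ is a constant multiple of the same flat metric. With $u=\rho^{1/2}\psi$, equation (5) reads
$$i\hbar\psi_t=\big(\hat H_0+\kappa\hat H_0^2+\mathcal V\big)\psi,\qquad \hat H_0=-\frac{\hbar^2}{2}\sum_{m=0}^{N-1}Z_m^2 .$$
For $\kappa=0$, constant $\mathcal V$ and $\hbar=1$, this is the equation obtained in [3]. By Theorem 1, for every $N$, $\kappa$, $\mathcal V$ and $\hbar>0$ its Lie symmetries are exactly the Noether symmetries of $H$, apart from those due to linearity.
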